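\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\ha{\mathcal{A}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hi{\mathcal{I}}
\def\hj{\mathcal{J}}
\def\hp{\mathcal{P}}
\def\hq{\mathcal{Q}}
\def\hs{\mathcal{S}}

\begin{document}
\title{\bf\Large A Short Proof of the Frankl--Wang Theorem on Distinct Intersections in Cross-intersecting Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hi(\hf,\hg)$ be the family of all sets $F\cap G$ with $F\in\hf$, $G\in\hg$ and $F\neq G$. For $n\geq 100k^2$, Frankl and Wang found the maximum of $|\hi(\hf,\hg)|$ over cross-intersecting families $\hf,\hg$ of $k$-subsets of an $n$-set. We give a short, self-contained proof of their theorem in the same range. It consists of two applications of one lemma, obtained by the peeling procedure of Kupavskii and Zakharov. The proof also shows that for $k\geq 3$ every optimal pair is contained in a copy of the Frankl--Wang pair.
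\end{abstract}

\section{Introduction}

For positive integers $n,k$ write $[n]=\{1,\ldots,n\}$, and let $\binom{[n]}{k}$ and $\binom{[n]}{\leq k}$ consist of the subsets of $[n]$ with exactly $k$ and with at most $k$ elements. We put $\binom{m}{\leq j}=\sum_{0\leq i\leq j}\binom{m}{i}$. Small sets are written without braces, so that $145$ stands for $\{1,4,5\}$. The {\it star} $\hs_T$ consists of the members of $\binom{[n]}{k}$ that contain $T$. A {\it transversal} of a family is a set meeting all of its members. Families $\hf,\hg$ are {\it cross-intersecting} if each member of $\hf$ is a transversal of $\hg$, and $\hf$ is {\it intersecting} if this holds with $\hg=\hf$.

By the Erd\H{o}s--Ko--Rado Theorem \cite{ekr}, no intersecting family in $\binom{[n]}{k}$ is larger than $\hs_1$ when $n\geq 2k$. The picture changes if one counts intersections instead of members.

\begin{defn}
For families $\hf,\hg$ of subsets of $[n]$ put
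\[
\hf\wedge\hg=\{F\cap G\colon F\in\hf,\ G\in\hg\},\qquad
\hi(\hf,\hg)=\{F\cap G\colon F\in\hf,\ G\in\hg,\ F\neq G\}.
\]
\end{defn}

Frankl, Kiselev and Kupavskii \cite{FKK} showed that for $n\geq 50k^2$ the maximum of $|\hi(\hf,\hf)|$ over intersecting $\hf\subset\binom{[n]}{k}$ is attained by $\hs_{12}\cup\hs_{13}\cup\hs_{23}$. For the problem with two families, Frankl and Wang \cite{FW} found the cross-intersecting pair
\[
\ha_1=\hs_{12}\cup\hs_{34}\cup\hs_{145}\cup\hs_{236},\qquad
\ha_2=\hs_{13}\cup\hs_{24}\cup\hs_{146}\cup\hs_{235}.
\]
We use their count of its intersections in the following form.

\begin{prop}
For $k\geq 2$ and $n\geq 2k+2$,
\begin{align}\label{eq-value}
|\hi(\ha_1,\ha_2)|=\sum_{1\leq j\leq 4}\binom{n-j}{\leq k-2}+\binom{n-5}{\leq k-3}+\binom{n-6}{\leq k-3}.
\end{align}
\end{prop}

\begin{proof}
The right-hand side counts the non-empty sets $D$ for which either $\min D\leq 4$ and $|D|\leq k-1$, or $\min D\in\{5,6\}$ and $|D|\leq k-2$. Every $D\in\hi(\ha_1,\ha_2)$ is of this kind, since $D$ meets $[6]$ and is a proper subset of a $k$-set with at least two elements in $[4]$.

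Conversely, take such a set $D$. Among
\[
(12,13),\quad (12,24),\quad (34,13),\quad (34,24),\quad (145,235),\quad (236,146)
\]
choose the pair $(P,Q)$ with $P\cap Q=\{\min D\}$. The sets $D\cup P$ and $D\cup Q$ have size at most $k$ and intersect in $D$. Completing them to $k$-sets with distinct new elements shows that $D\in\hi(\ha_1,\ha_2)$.
\end{proof}

Our aim is a simple proof of the following theorem. Its first assertion is the main result of \cite{FW} (Theorem 1.6 there). The second comes out of the same argument.

\begin{thm}\label{main}
Let $n\geq 100k^2$ and let $\hf,\hg\subset\binom{[n]}{k}$ be cross-intersecting. Then
\[
|\hi(\hf,\hg)|\leq|\hi(\ha_1,\ha_2)|.
\]
If $k\geq 3$ and equality holds, then $\hf\subset\ha_1$ and $\hg\subset\ha_2$ after a permutation of $[n]$.
\end{thm}

The proof in \cite{FW}, the only earlier one that we know of, bounds the numbers of minimal transversals of $\hf$ and $\hg$ by a weighted branching process and then treats eight cases. It needs a separate estimate when one family lies in a star, and two sharp bounds for $\wedge$. These in turn use the Erd\H{o}s--Ko--Rado Theorem, the Hilton--Milner Theorem \cite{HM} and Frankl's inequality for families of given matching number \cite{F87}.

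We use none of these results. Lemma \ref{lem-peel} replaces $\hf,\hg$ by cross-intersecting families of sets of size at most $t$, losing track of only a few intersections. With $t=2$ it locates the elements $1,2,3,4$ of the optimal pair, and with $t=1$ it locates $5$ and $6$.

The lemma rests on the peeling procedure of Kupavskii and Zakharov \cite{KZ}; see also \cite{K}. Versions of this procedure for two families were developed, for other problems, by Ihringer and Kupavskii \cite{IK} and by Wen and Lv \cite{WL}. We adapt it in two ways. We count all subsets of the discarded sets, and we modify the last round so that the surviving $t$-sets are transversals of the original families. The passage to two pairs of $(k-2)$-uniform families at the end of Section 3 is taken from \cite[Case 3.2.3]{FW}.

We close the introduction with the only numerical estimate that is needed. Throughout, $N_j=\binom{n}{\leq j}$.

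\begin{prop}
Let $t\in\{1,2\}$, $k>t$ and $n\geq 100k^2$. Then
\begin{align}\label{ineq-error}
2\sum_{t<\ell\leq k}(2\ell)^{\ell}N_{k-\ell}+2(2t)^t(k+1)N_{k-t-1}<\binom{n-6}{\leq k-t}.
\end{align}
\end{prop}

\begin{proof}
From $\binom{n}{i-1}=\frac{i}{n-i+1}\binom{n}{i}$ and $n-k\geq 99k^2$ we get
\begin{align}\label{ineq-ratio}
N_{j-1}\leq\frac{j}{99k^2}N_j\qquad\mbox{for }1\leq j\leq k.
\end{align}
For $\ell<k$ we have $(2\ell+2)^{\ell+1}/(2\ell)^\ell<2e(\ell+1)<6k$. So consecutive terms of the sum in \eqref{ineq-error} have ratio less than $6/99<1/9$, and the sum is at most $9/8$ times its first term. Hence the left-hand side of \eqref{ineq-error} is at most $c_tN_{k-t-1}$, where
\[
c_1=36+4(k+1),\qquad c_2=486+32(k+1).
\]
Now $(c_1+6)(k-1)<50k^2$, and $8(k-2)\leq k^2$ gives
\[
(c_2+6)(k-2)\leq 32k^2+524(k-2)<98k^2.
\]
By \eqref{ineq-ratio}, in both cases $c_tN_{k-t-1}<N_{k-t}-6N_{k-t-1}$. The last expression is at most $\binom{n-6}{\leq k-t}$, because no more than $6N_{k-t-1}$ members of $\binom{[n]}{\leq k-t}$ meet $[6]$.
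\end{proof}

\section{Peeling cross-intersecting families}

This section contains the key lemma and its consequence for $\hf\wedge\hg$.

Call cross-intersecting families $\hp,\hq\subset\binom{[n]}{\leq\ell}$ {\it $\ell$-saturated} if no further set of size at most $\ell$ can be added to either of them while keeping them cross-intersecting. Empty families are allowed, and so is $\emptyset$ as a member. A member of a family is {\it minimal} if it contains no other member. The first lemma is the classical counting argument of Erd\H{o}s and Lov\'asz \cite{EL}.

\begin{lem}\label{lem-count}
If $\ell\geq 1$ and $\hp,\hq$ are $\ell$-saturated, then each of them has at most $\ell^\ell$ minimal members of size $\ell$.
\end{lem}

\begin{proof}
By saturation, for every $X\notin\hp$ with $|X|<\ell$ we can fix a set $Q_X\in\hq$ disjoint from $X$. Let $B$ be a minimal member of $\hp$ of size $\ell$. If $X\subsetneq B$, then $X\notin\hp$, and $B\setminus X$ contains an element of $Q_X$. So $B$ can be built from $\emptyset$ in $\ell$ steps, each of which adds an element of $Q_X$ to the current set $X$. There are at most $\ell$ choices at every step. The same argument applies to $\hq$.
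\end{proof}

\begin{lem}\label{lem-peel}
Let $t\in\{1,2\}$, $k\geq t$ and $n\geq 100k^2$, and let $\hf,\hg\subset\binom{[n]}{k}$ be cross-intersecting. Then there are cross-intersecting families $\hp,\hq\subset\binom{[n]}{\leq t}$ with the following properties.
\begin{itemize}
\item[(i)] Every $t$-set in $\hp$ is a transversal of $\hg$, and every $t$-set in $\hq$ is a transversal of $\hf$.
\item[(ii)] Fewer than $\binom{n-6}{\leq k-t}$ members of $\hf\wedge\hg$ contain no member of $\hp\wedge\hq$.
\end{itemize}
\end{lem}

\begin{proof}
Start with $\hp=\hf$ and $\hq=\hg$. If $k=t$ we are done, so let $k>t$. For $\ell=k,k-1,\ldots,t$ carry out the following round. First enlarge $\hp,\hq$ to an $\ell$-saturated pair $\hp_\ell,\hq_\ell$. Then obtain the new $\hp,\hq$ from it by deleting
\begin{itemize}
\item all $\ell$-sets of both families, if $\ell>t$;
\item only the $t$-sets that violate (i), if $\ell=t$.
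\end{itemize}
The two families remain cross-intersecting throughout, and the final pair lies in $\binom{[n]}{\leq t}$ and satisfies (i).

Call $F\in\hf$ {\it lost} if it contains no member of the final $\hp$, and define lost members of $\hg$ in the same way with $\hq$. If neither $F$ nor $G$ is lost, then $F\cap G$ contains a member of $\hp\wedge\hq$. So for (ii) it suffices to count the sets $D$ that are contained in a lost set.

Let $F\in\hf$ be lost and let $D\subset F$. Initially $F$ contains a member of $\hp$, namely itself. Hence in some round $\ell$ it contains members of $\hp_\ell$, and all of these are deleted. In particular, $F$ contains a deleted minimal member $B$ of $\hp_\ell$. As $|B|=\ell$, Lemma \ref{lem-count} leaves at most $\ell^\ell$ choices for $B$, and so at most $(2\ell)^\ell$ choices for the pair $(B,D\cap B)$.

If $\ell>t$, we use that there are at most $N_{k-\ell}$ choices for $D\setminus B$. If $\ell=t$, then $B$ was deleted because it is disjoint from some member of $\hg$. Fix one such member $G_B$ for each $B$. Since $F\setminus B$ meets $G_B$, the set $D\setminus B$ is the union of a member of $\binom{G_B}{\leq 1}$ and a member of $\binom{[n]}{\leq k-t-1}$. This leaves at most $(k+1)N_{k-t-1}$ choices for it.

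Summing over $\ell$ and doubling to account for $\hg$, we obtain the left-hand side of \eqref{ineq-error}. This proves (ii).
\end{proof}

\begin{cor}\label{cor-star}
Let $k\geq 1$ and $n\geq 100k^2$, and let $\hf,\hg\subset\binom{[n]}{k}$ be cross-intersecting. If $|\hf\wedge\hg|\geq\binom{n-6}{\leq k-1}$, then the members of $\hf\cup\hg$ have a common element.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem-peel} with $t=1$. By (ii) the family $\hp\wedge\hq$ is non-empty, so some singleton $\{v\}$ belongs to both $\hp$ and $\hq$. By (i), $v$ lies in every member of $\hf\cup\hg$.
\end{proof}

\section{The maximum number of distinct intersections}

Here we deduce Theorem \ref{main}. To use Lemma \ref{lem-peel} with $t=2$, we need one observation about graphs.

\begin{lem}\label{lem-graph}
Let $\hp,\hq\subset\binom{[n]}{\leq 2}$ be cross-intersecting, and suppose that $\hp\wedge\hq$ has no transversal of size at most three. Then $12,34\in\hp$ and $13,24\in\hq$ after a permutation of $[n]$.
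\end{lem}

\begin{proof}
The union of the members of $\hp$ is a transversal of $\hp\wedge\hq$, so it has at least four elements. Suppose that $\hp$ is intersecting. As it is not a triangle, its members have a common element $c$, and at least three of them are pairs. A set of size at most two that meets these three pairs contains $c$. Thus $\{c\}$ is a transversal of $\hp\wedge\hq$, a contradiction.

So $\hp$ has disjoint members $P_1,P_2$, and likewise $\hq$ has disjoint members $Q_1,Q_2$. The four sets $P_i\cap Q_j$ are non-empty and pairwise disjoint, which gives the asserted configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\hi=\hi(\hf,\hg)$. For $k=1$ this family is empty, so let $k\geq 2$. We may assume that $|\hi|\geq|\hi(\ha_1,\ha_2)|$. The members of $\hi$ have size at most $k-1$. Hence for every $T\subset[n]$,
\begin{align}\label{ineq-meet}
|\{D\in\hi\colon D\cap T\neq\emptyset\}|\leq\sum_{1\leq j\leq|T|}\binom{n-j}{\leq k-2}.
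\end{align}

Take $\hp,\hq$ from Lemma \ref{lem-peel} with $t=2$. If $\hp\wedge\hq$ had a transversal $T$ with $|T|\leq 3$, then (ii), \eqref{ineq-meet} and \eqref{eq-value} would give
\[
|\hi|<\sum_{1\leq j\leq 3}\binom{n-j}{\leq k-2}+\binom{n-6}{\leq k-2}\leq|\hi(\ha_1,\ha_2)|.
\]
So by Lemma \ref{lem-graph} and (i) we may assume that $13,24$ are transversals of $\hf$ and that $12,34$ are transversals of $\hg$. It follows that
\begin{align}\label{eq-trace}
H\cap[4]\in\{14,23\}\quad\mbox{whenever }H\in\hf\setminus(\hs_{12}\cup\hs_{34})\mbox{ or }H\in\hg\setminus(\hs_{13}\cup\hs_{24}).
\end{align}

For $X\in\{14,23\}$ let $\hf_X=\{F\setminus X\colon F\in\hf,\ F\cap[4]=X\}$, and define $\hg_X$ in the same way. Both $\hf_{14},\hg_{23}$ and $\hf_{23},\hg_{14}$ are cross-intersecting pairs of families of $(k-2)$-sets. Put
\[
\hj_1=\hf_{14}\wedge\hg_{23},\qquad \hj_2=\hf_{23}\wedge\hg_{14}.
\]
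Suppose that $F\in\hf$, $G\in\hg$ and $F\cap G\cap[4]=\emptyset$. Then $F$ contains neither $12$ nor $34$, because $G$ meets both. Similarly $G$ contains neither $13$ nor $24$. By \eqref{eq-trace}, $F\cap G\in\hj_1\cup\hj_2$. Together with \eqref{ineq-meet} for $T=[4]$, this yields
\begin{align}\label{ineq-split}
|\hi|\leq\sum_{1\leq j\leq 4}\binom{n-j}{\leq k-2}+|\hj_1\cup\hj_2|.
\end{align}
If $k=2$, then $\hj_1$ and $\hj_2$ are empty and we are done. Let $k\geq 3$. Comparing \eqref{ineq-split} with \eqref{eq-value}, we get
\begin{align}\label{ineq-rest}
|\hj_1\cup\hj_2|\geq\binom{n-5}{\leq k-3}+\binom{n-6}{\leq k-3}.
\end{align}

Apply Corollary \ref{cor-star}, with $k-2$ in place of $k$, to the two pairs. For $i=1,2$, either $|\hj_i|<\binom{n-6}{\leq k-3}$, or some element $v_i\notin[4]$ lies in all members of both families defining $\hj_i$. Either way $|\hj_i|\leq\binom{n-5}{\leq k-3}$, since this is the number of subsets of $[n]\setminus[4]$ of size at most $k-2$ containing a given element. Therefore \eqref{ineq-rest} forces the second alternative for both values of $i$, and it also forces $v_1\neq v_2$. Name the elements so that $v_1=5$ and $v_2=6$. Then \eqref{eq-trace} gives
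\[
\hf\subset\hs_{12}\cup\hs_{34}\cup\hs_{145}\cup\hs_{236}=\ha_1,\qquad
\hg\subset\hs_{13}\cup\hs_{24}\cup\hs_{146}\cup\hs_{235}=\ha_2.
\]
Hence $\hi\subset\hi(\ha_1,\ha_2)$, and both assertions follow.
\end{proof}

\section{Further remarks and a problem}

The second assertion of Theorem \ref{main} fails for $k=2$. Indeed, $\hf=\{12,23,34,14\}$ and $\hg=\{13,24\}$ also have four distinct intersections.

Corollary \ref{cor-star} shows at once that $|\hf\wedge\hg|\leq\binom{n-1}{\leq k-1}$ for cross-intersecting $\hf,\hg\subset\binom{[n]}{k}$ and $n\geq 100k^2$. Frankl and Wang \cite[Theorem 1.3]{FW} prove this companion bound in the wider range $n\geq 2k^2+8k$, which our constants do not reach. They expect it to hold in a linear range, and one can ask the same about Theorem \ref{main}. The argument above cannot give this as it stands, since the last term on the left of \eqref{ineq-error} already requires $n$ to be at least of order $k^2$.

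\begin{prob}
Is there an absolute constant $c$ such that Theorem \ref{main} holds for all $n\geq ck$?
\end{prob}

\end{document}
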